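\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypos}{Hypotheses}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\hil}{\mathcal H}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cll}{\mathcal C^{1,1}(A)}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\As}{\bra A\ket^{-s}}

\title{Limiting absorption for contractions\\ by a flux balance}
\author{Claude}
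\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limiting absorption principles of Asch and Bourget for contractions, with the same $\mathcal C^{1,1}$ regularity, all weights $s>1/2$, and norm continuity up to the boundary. Deformed resolvents and differential inequalities are replaced by one estimate on the flux through the spectrum of the conjugate operator. We also remove one of the original hypotheses.
\end{abstract}

\section{Introduction}

Let $V$ be a contraction on a separable Hilbert space $\hil$, and let $\bD$ be the open unit disc. The resolvent $(1-zV^*)^{-1}$ may blow up as $z\in\bD$ approaches the unit circle. A limiting absorption principle asserts that it has norm continuous boundary values once it is placed between suitable weights. One consequence is that the weighted vectors lie in the absolutely continuous subspace
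\[
\hil_{ac}(V):=\overline{\Big\{\psi\in\hil:\ \sup_{\|\varphi\|=1}\sum_{n\ge0}|\bra\varphi,V^n\psi\ket|^2<\infty\Big\}} .
\]
Asch and Bourget \cite{AB} derived three such principles from positive commutator estimates. This note gives an elementary proof of all three.

\medskip
The earlier work closest to ours is the following.

The proof in \cite{AB} uses Mourre's differential inequalities \cite{M81,ABG}. One deforms a regularization of $V$, inverts the deformed operator by quadratic estimates, and removes the deformation with Gronwall's lemma. Kruse \cite{K} has recently treated unitary operators of class $\mathcal C^{1,1}$ by the same method; see also \cite{FRT} for the unitary case.

Gol\'enia and Jecko \cite{GJ} and G\'erard \cite{G} avoid differential inequalities by commuting the operator with a bounded function of the conjugate operator, in the tradition of Putnam and Kato. We take this idea from them. Their results are uniform bounds for selfadjoint operators with at least two commutators, and their proofs use commutator expansions.

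Resolvent bounds between spectral projections of the conjugate operator go back to Mourre \cite{M83}. Adding the dissipative part of an operator to its commutator is an idea of Royer \cite{R}. Deducing continuity from a cutoff and a radiation condition is familiar for Schr\"odinger operators, see Ito and Skibsted \cite{IS}.

\subsection{Main results}

Fix a selfadjoint operator $A$ and put $\bra A\ket=(1+A^2)^{1/2}$. Scalar products are linear in the second argument, and $\Re B=(B+B^*)/2$, $\Im B=(B-B^*)/2i$.

\begin{definition}
For bounded $B$ let $B_t=e^{-itA}Be^{itA}$. We write $B\in C^1(A)$ if $t\mapsto B_t$ is strongly $C^1$, and then $[A,B]:=i\partial_tB_t|_{t=0}$. We write $B\in\Cll$ if
\[
\int_0^1\|B_t+B_{-t}-2B\|\,\frac{dt}{t^2}<\infty .
\]
\end{definition}

We need only basic facts about these classes \cite[Chapter 5]{ABG}. The class $C^1(A)$ is a $*$-algebra containing $\Cll$. Its elements preserve the domain $\mathcal D(A)$, on which $[A,B]=AB-BA$.

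The next three theorems contain Theorems 1.3, 1.8 and 1.9 of \cite{AB}. The first one is global.

\begin{theorem}\label{global}
Let $V\in\Cll$ be a contraction with $\Re(V^*[A,V])\ge a_0>0$, and let $s>1/2$. Then $\As(1-zV^*)^{-1}\As$ has a norm continuous extension from $\bD$ to $\overline\bD$. In particular it is bounded on $\bD$. Moreover $\overline{\ran\As}\subset\hil_{ac}(V)\cap\hil_{ac}(V^*)$.
\end{theorem}

The local results involve a unitary operator $U$. We write $E$ for its spectral measure on $\mathbb T=\bR/2\pi\bZ$ and $\cE(U)$ for its set of eigenvalues.

\begin{hypos}[H]\leavevmode
\begin{itemize}
\item[(H1)] $U\in C^1(A)$, and for some open $\Theta\subset\mathbb T$, some $a>0$ and some compact $K$,
\[
E(\Theta)\,U^*[A,U]\,E(\Theta)\ge aE(\Theta)+K .
\]
\item[(H2)] $V=PUQ$ with $0\le P\le1$ and $0\le Q\le1$.
\item[(H3)] $V\in\Cll$.
\item[(H4)] $\|i[A,\Im(U^*V)]-K'\|<a$ for some compact $K'$.
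\end{itemize}
\end{hypos}

\begin{theorem}\label{local}
Assume (H) and let $s>1/2$. Then $\As(1-zV^*)^{-1}\As$ has a norm continuous extension from $\bD$ to $\bD\cup(e^{i\Theta}\setminus\cE(U))$. In particular it is bounded on $[0,1)\cdot e^{i\Theta_0}$ whenever $\Theta_0$ is closed and $e^{i\Theta_0}\subset e^{i\Theta}\setminus\cE(U)$.
\end{theorem}

\begin{theorem}\label{cutoff}
Assume (H), let $s>1/2$, and let $\Phi\in C^\infty(\partial\bD;\bR)$ have its support in $e^{i\Theta}\setminus\cE(U)$. Then
\[
\sup_{z\in\bD}\|\As\Phi(U)(1-zV^*)^{-1}\Phi(U)\As\|<\infty ,
\]
and $\overline{\ran\Phi(U)\As}\subset\hil_{ac}(V)\cap\hil_{ac}(V^*)$.
\end{theorem}

It is convenient to work with adjoints, so we set
\[
T(z)=1-zV,\qquad G(z)=T(z)^{-1},\qquad F(z)=\As G(z)\As .
\]
The operator in Theorems \ref{global} and \ref{local} is then $F(\bar z)^*$. For $|z|\le1$ we have
\begin{equation}\label{accretive}
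2\Re T(z)-T(z)^*T(z)=1-|z|^2V^*V\ge0 ,
\end{equation}
and in particular $\Re T(z)\ge0$. We will reduce both sets of hypotheses to a single condition, which is linear in $V$ and contains no spectral projection:
\begin{equation}\label{M}\tag{M}
\Re\big(z[A,V]\big)+b\,\Re T(z)\ge c\qquad\text{for some }b,c>0 .
\end{equation}

\begin{theorem}\label{core}
Let $V\in\Cll$ be a contraction, and suppose that \eqref{M} holds at $z=z_0\in\partial\bD$. Then there is an open disc $\Delta$ centred at $z_0$ such that, for every $s>1/2$, the function $F$ is bounded and uniformly norm continuous on $\bD\cap\Delta$.
\end{theorem}

Section \ref{discussion} comments on the hypotheses and explains the idea on an example. Section \ref{dynamics} deals with $\hil_{ac}$. Theorem \ref{core} is proved in Section \ref{main}, together with Theorems \ref{global} and \ref{local}, and Theorem \ref{cutoff} in Section \ref{third}. The Appendix, which is not needed for these proofs, shows that (H4) can be dropped.

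\section{Discussion of the hypotheses and an example}\label{discussion}

Our (H4) is only part of the hypothesis of that name in \cite{AB}. There it is also imposed on $UV^*$, and two further operator inequalities are required.

In \cite{AB} the Mourre estimate is stated for $UAU^*-A$ and used for $U^*AU-A=U^*[A,U]$. Conjugation by $U$ and the substitution $A\to-A$ turn one version into the other. This affects neither (H2)--(H4) nor the conclusions, so both readings are covered.

The model for our proof is the shift $Ve_n=e_{n+1}$ on $\ell^2(\bZ)$, with $Ae_n=ne_n$. Here $[A,V]=V$, so \eqref{M} holds with $b=c=1$. The wave $G(z)e_k=\sum_{n\ge0}z^ne_{k+n}$ has bounded density and vanishes to the left of its source.

We will show that the general case is similar if the spectrum of $A$ is regarded as position space. Condition \eqref{M} bounds the density of a wave by its flux to the right. Since $V$ is a contraction, only the source can create flux. So the density is bounded everywhere, and it is small on average to the left of the source. The first property gives the bound on $F$, and the second gives its continuity.

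\section{Dynamics}\label{dynamics}

The assertions on $\hil_{ac}$ follow from the resolvent bounds and the next statement. As in \cite{AB} we use the Poisson kernel, but no unitary dilation is needed.

\begin{proposition}\label{ac}
If $\sup_{z\in\bD}|\bra\psi,G(z)\psi\ket|<\infty$, then $\psi\in\hil_{ac}(V)\cap\hil_{ac}(V^*)$.
\end{proposition}

\begin{proof}
By \eqref{accretive}, $\mathcal P:=2\Re G-1=G^*(2\Re T-T^*T)G$ is nonnegative. The Cauchy--Schwarz inequality and the hypothesis give $|\bra\varphi,\mathcal P(z)\psi\ket|^2\le C\bra\varphi,\mathcal P(z)\varphi\ket$, with $C$ independent of $z$ and $\varphi$. Since $\mathcal P(z)=1+\sum_{n\ge1}(z^nV^n+\bar z^nV^{*n})$, averaging over $|z|=r$ yields
\[
|\bra\varphi,\psi\ket|^2+\sum_{n\ge1}r^{2n}\big(|\bra\varphi,V^n\psi\ket|^2+|\bra\varphi,V^{*n}\psi\ket|^2\big)\le C\|\varphi\|^2 .
\]
Let $r\to1$.
\end{proof}

\section{Proof of Theorems \ref{global}, \ref{local} and \ref{core}}\label{main}

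\subsection{Reduction to the linear estimate}

\begin{lemma}\label{PUQ}
Assume (H2). For $|z|\le1$ and $\psi\in\hil$, let $d=\Re\bra\psi,T(z)\psi\ket$. Then
\[
\bra\psi,(1-P)\psi\ket+\bra\psi,(1-Q)\psi\ket\le2d,\qquad\|(1-zU)\psi\|^2\le6d .
\]
\end{lemma}

\begin{proof}
Expanding the first square shows that
\[
2d=\|(P-zUQ)\psi\|^2+\bra\psi,(1-P^2)\psi\ket+\bra\psi,(1-|z|^2Q^2)\psi\ket .
\]
Now use $1-P^2\ge1-P\ge(1-P)^2$, the same inequalities for $Q$, and the identity $1-zU=(P-zUQ)+(1-P)-zU(1-Q)$.
\end{proof}

Fix $z_0\in\partial\bD$. By a \emph{Weyl sequence} we mean a sequence of unit vectors with $\Re\bra\psi_n,T(z_0)\psi_n\ket\to0$. By \eqref{accretive} it satisfies $z_0V\psi_n-\psi_n\to0$.

\begin{lemma}\label{weyl}
Let $B$ be bounded. If $\liminf\Re\bra\psi_n,B\psi_n\ket>0$ for every Weyl sequence, then $\Re B+b\Re T(z_0)\ge c$ for some $b,c>0$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors with $\Re\bra\psi_n,(B+nT(z_0))\psi_n\ket<1/n$. They form a Weyl sequence with $\Re\bra\psi_n,B\psi_n\ket<1/n$.
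\end{proof}

\begin{proposition}\label{reduction}
Under the hypotheses of Theorem \ref{global}, \eqref{M} holds at every $z_0\in\partial\bD$. Under (H), it holds at $z_0$ whenever $\bar z_0\in e^{i\Theta}\setminus\cE(U)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{weyl} to $B=z_0[A,V]$. Let $(\psi_n)$ be a Weyl sequence. In the first case,
\[
\Re\bra\psi_n,B\psi_n\ket=\Re\bra V\psi_n,[A,V]\psi_n\ket+o(1)\ge a_0+o(1).
\]

In the second case, $z_0U\psi_n-\psi_n\to0$ by Lemma \ref{PUQ}. Hence $E(\Theta)\psi_n-\psi_n\to0$, because $\Theta$ is open. Also $\psi_n\to0$ weakly, because $\bar z_0$ is not an eigenvalue of $U$. So (H1) gives
\begin{equation}\label{forU}
\Re\bra\psi_n,z_0[A,U]\psi_n\ket=\bra\psi_n,U^*[A,U]\psi_n\ket+o(1)\ge a+o(1).
\end{equation}
Put $W=U^*V$. Then $W\psi_n-\psi_n\to0$, $[A,V]=[A,U]W+U[A,W]$ and $\Re[A,W]=i[A,\Im W]$. Therefore
\[
\Re\bra\psi_n,B\psi_n\ket\ge a+\bra\psi_n,i[A,\Im W]\psi_n\ket+o(1)\ge a-\|i[A,\Im W]-K'\|+o(1),
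\]
and (H4) applies.
\end{proof}

\subsection{Properties of $V$: the current}

From now until the end of Section \ref{continuity}, $V$ is as in Theorem \ref{core}. Let $\Pi(I)$ be the spectral projection of $A$ for an interval $I$. We define the \emph{current} through $x\in\bR$ by
\[
J_x=\big[\Pi((x,\infty)),V\big].
\]
If $\phi$ is Lipschitz and $\phi'$ has compact support, then $\phi(A)=\phi(-\infty)+\int\phi'(x)\Pi((x,\infty))\,dx$. Hence, weakly,
\begin{equation}\label{layer}
[\phi(A),V]=\int\phi'(x)J_x\,dx .
\end{equation}
Choosing $\phi(x)=\max(-R,\min(x,R))$, we obtain
\begin{equation}\label{layerA}
\bra\psi,[A,V]\psi\ket=\int_{-R}^R\bra\psi,J_x\psi\ket\,dx\qquad\text{for }\psi\in\ran\Pi([-R,R]).
\end{equation}

The $\Cll$ regularity enters through the next lemma, which says that $J_x$ is localized near $x$. Its proof uses the usual dyadic description of a Besov class.

\begin{lemma}\label{current}
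There is a bounded function $w\ge0$ in $L^2(\bR)$ such that
\begin{equation}\label{J}
|\bra v,J_xu\ket|\le\|w(A-x)v\|\,\|w(A-x)u\|\qquad(u,v\in\hil,\ x\in\bR).
\end{equation}
\end{lemma}

\begin{proof}
Say that $X$ has \emph{range} $r$ if $\Pi(I)X\Pi(I')=0$ for all intervals at distance at least $r$. Take an even Schwartz function $\rho$ with $\int\rho=1$ and $\int\rho(t)e^{it\xi}dt=0$ for $|\xi|\ge1$. Put $S_r=\int\rho(t)V_{t/r}\,dt$.

The operator $S_r$ has range $r$. Indeed, let $v\in\ran\Pi(I)$, $u\in\ran\Pi(I')$, and let $(e_n)$ be an orthonormal basis. The series
\[
\bra v,V_tu\ket=\sum_n\bra e^{itA}v,e_n\ket\bra V^*e_n,e^{itA}u\ket
\]
converges boundedly. Each term has the form $\int e^{it\xi}d\nu(\xi)$ for a finite measure $\nu$ carried by $I'-I$, so it integrates to zero against $\rho(rt)$.

Since $\rho$ is even, $S_r-V=\frac12\int\rho(t)(V_{t/r}+V_{-t/r}-2V)\,dt$. Substituting $\tau=|t|/r$,
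\[
\int_0^\infty\|S_r-V\|\,dr\le\frac12\int|t\rho(t)|\,dt\int_0^\infty\|V_\tau+V_{-\tau}-2V\|\,\frac{d\tau}{\tau^2}<\infty .
\]
So we can choose $r_k\in[2^{k-1},2^k]$ with $\sum_{k\ge0}2^k\|S_{r_k}-V\|<\infty$. Set $X_0=S_{r_0}$ and $X_k=S_{r_k}-S_{r_{k-1}}$. Then $V=\sum X_k$, each $X_k$ has range $2^k$, and $\sum2^k\|X_k\|<\infty$.

The commutator $[\Pi((x,\infty)),X_k]$ consists, up to sign, of the two off-diagonal blocks of $X_k$. So its norm is at most $\|X_k\|$, and it is unchanged when multiplied on either side by $\Pi([x-2^k,x+2^k])$. Summing over $k$ with the Cauchy--Schwarz inequality gives \eqref{J} with $w^2=\sum_k\|X_k\|\,\mathbf 1_{[-2^k,2^k]}$.
\end{proof}

\subsection{Flux balance and first estimates}

We measure a vector by its largest density at scale $R$,
\[
N_R(u)=\sup_{|I|=R}\frac1R\|\Pi(I)u\|^2<\infty .
\]
For bounded $h\in L^2(\bR)$ and $|I|=R$, the spectral theorem and Fubini's theorem give
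\begin{equation}\label{fubini}
\int_I\|h(A-x)u\|^2dx=\int|h(y)|^2\,\|\Pi(I+y)u\|^2dy\le R\,N_R(u)\,\|h\|_2^2 .
\end{equation}
The following inequality is the main step.

\begin{proposition}\label{balance}
Suppose that $|z|\le1$ and that \eqref{M} holds at $z$. There are numbers $\delta_R$, depending only on $b$ and $w$ and tending to $0$ as $R\to\infty$, with the following property. For each $I=[x_0-R/2,x_0+R/2]$ with $R\ge1$ there is a function $0\le m\le2+b$, vanishing on $[x_0+R,\infty)$, such that
\begin{equation}\label{flux}
\frac c{4R}\|\Pi(I)u\|^2\le\Re\bra m(A)u,T(z)u\ket+\delta_RN_R(u)\qquad(u\in\hil).
\end{equation}
\end{proposition}

\begin{proof}
After translating $A$ we may take $x_0=0$. Define a tent and a decreasing step by
\[
\eta(x)=\Big(1-\frac{|x|}R\Big)_+,\qquad\chi(x)=\Big(\frac2R\int_x^\infty\eta^2\Big)^{1/2},
\]
so that
\begin{equation}\label{cancel}
\eta^2+R\chi\chi'=0 .
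\end{equation}
We have $\chi^2\le4/3$. Moreover $\chi^2\ge2/3$ on $[-R,0]$ and $\chi^2=\frac23\eta^3$ on $[0,R]$, whence $|\chi'|\le2/R$. Put $m=\chi^2+b\eta^2/R$. When no argument is shown, $\eta$, $\chi$ and $m$ stand for the corresponding functions of $A$, and $T=T(z)$.

For $\phi\in\{\eta,\chi\}$ we have $T\phi=\phi T+z[\phi,V]$, so by \eqref{layer}
\begin{equation}\label{local-energy}
\bra\phi u,T\phi u\ket=\bra\phi^2u,Tu\ket+z\int_{-R}^R\phi'(x)\bra\phi u,J_xu\ket\,dx .
\end{equation}
Apply \eqref{M} to the vector $\eta u$, and add the nonnegative number $R\Re\bra\chi u,T\chi u\ket$ to the larger side. By \eqref{layerA} and \eqref{local-energy},
\begin{equation}\label{sum}
c\|\eta u\|^2\le R\,\Re\bra mu,Tu\ket+\int_{-R}^R|e(x)|\,dx ,
\end{equation}
where
\[
e(x)=\bra\eta u,J_x\eta u\ket+R\chi'(x)\bra\chi u,J_xu\ket+b\eta'(x)\bra\eta u,J_xu\ket .
\]
By \eqref{cancel}, the first two terms cancel when the operators $\eta,\chi$ are replaced by the numbers $\eta(x),\chi(x)$. Thus
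\begin{align*}
e(x)={}&\bra(\eta-\eta(x))u,J_x\eta u\ket+\eta(x)\bra u,J_x(\eta-\eta(x))u\ket\\
&+R\chi'(x)\bra(\chi-\chi(x))u,J_xu\ket+b\eta'(x)\bra\eta u,J_xu\ket .
\end{align*}
Let $\omega_R(y)=\min(1,(1+|y|)/R)$ and $w_R=\omega_Rw$. Then
\[
|\eta(x+y)-\eta(x)|\le\omega_R(y),\qquad|\chi(x+y)-\chi(x)|\le2\omega_R(y),\qquad|\eta'(x)|\le\omega_R(y).
\]
Applying \eqref{J} to each of the four terms, we find
\[
|e(x)|\le(6+b)\,\|w_R(A-x)u\|\,\|w(A-x)u\| .
\]
By the Cauchy--Schwarz inequality and \eqref{fubini}, the integral in \eqref{sum} is at most $R\,\delta_RN_R(u)$, where $\delta_R=2(6+b)\|w\|_2\|w_R\|_2$. This tends to $0$ by dominated convergence. Since $\eta\ge1/2$ on $I$, \eqref{flux} follows.
\end{proof}

The left side of \eqref{M} is norm continuous in $z$. After halving $c$, condition \eqref{M} therefore holds with fixed constants on a disc $\Delta$ centred at $z_0$, of radius at most $1/2$. Put $\Omega=\bD\cap\Delta$.

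\begin{corollary}\label{green}
There is a constant $C$ such that, for all $z\in\Omega$, $k\in\bZ$, unit vectors $f\in\ran\Pi([k,k+1])$ and intervals $I$ of length $R\ge1$,
\begin{align}
\|\Pi(I)G(z)f\|^2&\le CR,\label{bounded}\\
\|\Pi(I)G(z)f\|^2&\le C\delta_RR\qquad\text{if }I\subset(-\infty,k-R/2].\label{outgoing}
\end{align}
\end{corollary}

\begin{proof}
Let $u=G(z)f$, fix $R_0\ge1$ with $\delta_{R_0}\le c/8$, and put $N=N_{R_0}(u)$. For intervals of length $R_0$, the source term in \eqref{flux} satisfies
\[
|\bra m(A)u,f\ket|\le(2+b)\|\Pi([k,k+1])u\|\le(2+b)\sqrt{R_0N}.
\]
Taking the supremum over these intervals gives $cN/8\le(2+b)\sqrt{R_0N}$. So $N$ is bounded independently of $z$, $k$ and $f$. An interval of length $R\ge1$ is covered by at most $2R$ intervals of length $R_0$, and \eqref{bounded} follows.

If $I\subset(-\infty,k-R/2]$, then $m(A)f=0$. Now \eqref{flux} and \eqref{bounded} give \eqref{outgoing}, with a larger $C$.
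\end{proof}

Condition \eqref{M} is unchanged when $(V,A,z)$ is replaced by $(V^*,-A,\bar z)$. After enlarging $C$ and $\delta_R$ if necessary, the corollary thus also holds for $G(z)^*$, with the condition in \eqref{outgoing} replaced by $I\subset[k+1+R/2,\infty)$.

\subsection{Continuity: proof of Theorem \ref{core}}\label{continuity}

Let $\Pi_j=\Pi([j,j+1))$. By \eqref{bounded}, all the blocks $\Pi_jG(z)\Pi_k$ are bounded by $\sqrt C$ on $\Omega$. We claim that each of them is uniformly continuous there.

Take $z,z'\in\Omega$ and unit vectors $f\in\ran\Pi_k$, $g\in\ran\Pi_j$. Put $u=G(z)f$ and $v=G(z')^*g$. For $R\ge2(|j|+|k|+1)$, let $\gamma$ be the function equal to $1$ on $[-2R,2R]$, to $0$ outside $[-3R,3R]$, and affine on each of $I_-=[-3R,-2R]$ and $I_+=[2R,3R]$. Then $\gamma(A)f=f$ and $\gamma(A)g=g$. Placing the identity
\[
zT(z')\gamma(A)-z'\gamma(A)T(z)=(z-z')\gamma(A)+zz'[\gamma(A),V]
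\]
between $v$ and $u$, we get
\begin{equation}\label{greenformula}
\bra g,(zG(z)-z'G(z'))f\ket=(z-z')\bra v,\gamma(A)u\ket+zz'\bra v,[\gamma(A),V]u\ket .
\end{equation}
By \eqref{bounded}, the first term on the right is at most $6CR|z-z'|$ in modulus. By \eqref{layer} and \eqref{J}, the second is at most
\[
\frac1R\int_{I_-\cup I_+}\|w(A-x)v\|\,\|w(A-x)u\|\,dx .
\]
Here $u$ is small on $I_-$ and $v$ is small on $I_+$. Indeed, \eqref{outgoing} applies to $I_-+y$ for $|y|\le R$, and \eqref{bounded} applies for all $y$. So \eqref{fubini} gives
\[
\frac1R\int_{I_-}\|w(A-x)u\|^2dx\le C\varepsilon_R^2,\qquad\frac1R\int_{I_-}\|w(A-x)v\|^2dx\le C\|w\|_2^2,
\]
where $\varepsilon_R^2=\delta_R\|w\|_2^2+\int_{|y|>R}w^2\to0$. The same bounds hold on $I_+$ with $u$ and $v$ exchanged. Altogether,
\[
\|\Pi_j(zG(z)-z'G(z'))\Pi_k\|\le6CR|z-z'|+2C\|w\|_2\,\varepsilon_R .
\]
Choose first $R$ large and then $|z-z'|$ small. Since $|z|\ge1/2$ on $\Omega$, the claim follows.

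Finally, the numbers $\sigma_j=\|\As\Pi_j\|$ are square summable for $s>1/2$. For any bounded $B$, the Cauchy--Schwarz inequality gives
\[
\|\As B\As\|^2\le\sum_{j,k}\sigma_j^2\sigma_k^2\,\|\Pi_jB\Pi_k\|^2 .
\]
With $B=G(z)$ this shows that $F$ is bounded on $\Omega$. With $B=G(z)-G(z')$, the claim and dominated convergence show that $F$ is uniformly continuous. \qed

\subsection{Proof of Theorems \ref{global} and \ref{local}}

The function $z\mapsto F(\bar z)^*$ is continuous on $\bD$. By Proposition \ref{reduction} and Theorem \ref{core}, it is uniformly continuous near each boundary point in question, so it extends continuously to these points. The uniform bounds follow by compactness. The inclusion in Theorem \ref{global} follows from Proposition \ref{ac}. \qed

\section{Proof of Theorem \ref{cutoff}}\label{third}

As in \cite{AB}, we distinguish the points $z$ near $\Sigma=\operatorname{supp}\Phi$ from the others. We may assume $s\le1$. After taking adjoints, we must bound $\As\Phi(U)G(\bar z)\Phi(U)\As$.

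By Proposition \ref{reduction}, Theorem \ref{core} and compactness, there is $\kappa>0$ such that $F(\bar z)$ is bounded for $z\in\bD$ with $\operatorname{dist}(z,\Sigma)<\kappa$. Since $\|[A,U^n]\|\le|n|\,\|[A,U]\|$, the Fourier series of $\Phi$ shows that $\Phi(U)$ is bounded on $\mathcal D(A)$. By interpolation between $\hil$ and $\mathcal D(A)$, the operator $\bra A\ket^s\Phi(U)\As$ is bounded. This settles these values of $z$.

If $\operatorname{dist}(z,\Sigma)\ge\kappa$, then $|1-\bar z\lambda|\ge\kappa$ for $\lambda\in\Sigma$. For $u=G(\bar z)\Phi(U)f$, Lemma \ref{PUQ} gives
\[
\kappa^2\|\Phi(U)u\|^2\le\|\Phi\|_\infty^2\|(1-\bar zU)u\|^2\le6\|\Phi\|_\infty^2\Re\bra\Phi(U)u,f\ket .
\]
Hence $\|\Phi(U)G(\bar z)\Phi(U)\|\le6\|\Phi\|_\infty^2/\kappa^2$. The inclusion again follows from Proposition~\ref{ac}. \qed

\section{Appendix}

\begin{proposition}
Theorems \ref{local} and \ref{cutoff} hold under (H1)--(H3) alone.
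\end{proposition}

\begin{proof}
Hypothesis (H4) was used only to obtain \eqref{M} at the points $z_0$ with $\bar z_0\in e^{i\Theta}\setminus\cE(U)$. Multiplying $U$ and $V$ by $z_0$, we may take $z_0=1$. Put $D=\Re(1-V)\ge0$. The proof of \eqref{forU} did not use (H4), so Lemma \ref{weyl} gives $b,c>0$ with
\begin{equation}\label{MU}
\Re[A,U]+bD\ge c .
\end{equation}
With $p=1-P$ and $q=1-Q$ we have
\[
V-U=-p-q+p(1-U)+(1-U)q+pUq .
\]
By Lemma \ref{PUQ}, $|\bra\psi,(V-U)\psi\ket|\le(4+2\sqrt{12})\bra\psi,D\psi\ket$, so that $\pm\Im(V-U)\le11D$. Conjugate \eqref{MU} by $e^{itA}$ and integrate over $0\le t\le\tau$:
\[
c\tau\le\Im(U-U_\tau)+b\int_0^\tau D_t\,dt\le\Im(V-V_\tau)+11(D+D_\tau)+b\int_0^\tau D_t\,dt .
\]
For $V\in\Cll$ the map $t\mapsto V_t$ is $C^1$ in norm \cite[Section 5.2]{ABG}. Hence $\Im(V-V_\tau)=\tau\Re[A,V]+o(\tau)$ and $D_t\le D_t+D_{-t}=2D+o(t)$, with remainders small in norm. Therefore
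\[
c\le\Re[A,V]+(33/\tau+2b)D+o(1)\qquad(\tau\to0^+).
\]
Fixing $\tau$ small enough, we obtain \eqref{M}.
\end{proof}

\end{document}
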